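# A short proof of the Nirov–Razumov theorem on ℤ-gradations of twisted loop algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be a complex simple Lie algebra. Nirov and Razumov proved that every integrable ℤ-gradation, with finite-dimensional grading subspaces, of a smooth twisted loop algebra of $\mathfrak g$ is conjugate to the standard gradation of another twisted loop algebra. We give a short, self-contained proof by writing the isomorphism down: it sends $\xi=\sum_k\xi_k$ to the loop $t\mapsto\sum_k e^{ikt}\xi_k(p)$, where $p$ is a fixed point of the line. The proof uses no distributions, infinite-dimensional Lie groups, derivations or differential equations. A short additional argument shows that the integrability hypothesis is superfluous.

## 1. Introduction

### Definitions and statement

Let $\mathfrak g$ be a finite-dimensional complex simple Lie algebra. Give $C^\infty(\mathbb R,\mathfrak g)$ the pointwise bracket and the topology of locally uniform convergence of all derivatives. For $a\in\operatorname{Aut}\mathfrak g$ and a nonzero integer $K$, the *twisted loop algebra* is the closed subalgebra
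$$
L(a,K)=\{\xi\in C^\infty(\mathbb R,\mathfrak g):\ \xi(s+2\pi/K)=a\,\xi(s)\ \text{for all } s\}.
$$
It is a Fréchet space with norms $\|\xi\|_m=\max_{j\le m}\max_{s\in[0,2\pi]}|\xi^{(j)}(s)|$. An *isomorphism* of such algebras is a linear homeomorphism preserving brackets.

Following [1], a *ℤ-gradation* of $L=L(a,K)$ is a family of closed subspaces $L_k$, $k\in\mathbb Z$, such that

- $[L_k,L_l]\subset L_{k+l}$;
- every $\xi\in L$ is uniquely the sum of an absolutely convergent series $\sum_k\xi_k$ with $\xi_k\in L_k$.

Absolute convergence means that $\sum_k\|\xi_k\|_m<\infty$ for all $m$. Put
$$
U_t\xi=\sum_k e^{ikt}\xi_k\qquad(t\in\mathbb R).
$$
The gradation is *integrable* if $(t,\xi)\mapsto U_t\xi$ is smooth.

If $b^N=1$, Fourier expansion gives the *standard gradation* of $L(b,N)$. Its subspace of degree $k$ consists of the elements of $L(b,N)$ of the form $e^{iks}x$ with $x\in\mathfrak g$. Its grading operator $\xi\mapsto\sum_k k\xi_k$ is $-i\,d/ds$.

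The following is the main theorem of [1].

**Theorem 1 (Nirov–Razumov).** *Let $K\ge1$, and let $L(a,K)$ carry an integrable ℤ-gradation with finite-dimensional grading subspaces. Then there are an integer $N\ge1$, an automorphism $b$ of $\mathfrak g$ with $b^N=1$ and $ba^{-1}$ inner, and an isomorphism $L(a,K)\to L(b,N)$ that carries the given gradation to the standard one.*

In [1] the twist is normalized so that $a^K=1$. We do not need this.

### Earlier proofs

The only proof in the literature known to me is that of [1], which is reviewed in [2, §2.3]. It has five stages.

1. All automorphisms of $L(a,K)$ are determined, using distributions with finite support, after Pressley and Segal [3].
2. The automorphism group is made into an infinite-dimensional Lie group. The curve $U_t$ is shown to be smooth in it and is differentiated. This writes the grading operator as $-iX+i\operatorname{ad}\eta$, with $X$ a real vector field.
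3. The field $X$ is shown to have no zeros, and is straightened.
4. The term $\eta$ is removed by solving a differential equation in the simply connected group of $\mathfrak g$. The monodromy gives the new twist.
5. An eigenvalue argument shows that the new period has the form $2\pi/N$ and that the new twist has finite order.

Heintze and Groß [4, §2] later gave a more elementary treatment of stage 1, based on Burnside's theorem and the characters of $C^\infty(S^1)$. Substituting it into [1] gives the simplest previous route that I know. It leaves stages 2–5 in place.

### What is new

Section 2 proves directly that the map
$$
(F\xi)(t)=\sum_k e^{ikt}\xi_k(p)
$$
is the required isomorphism, up to a constant automorphism of $\mathfrak g$. By its very form, $F$ turns $U_t$ into translation, so there is no grading operator to normalize. We only have to see that $F$ is an embedding and identify its image. The integrality of $N$ and the relation $b^N=1$ are read off from $U_{2\pi}=1$.

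The same method gives a stronger theorem, which to my knowledge is new.

**Theorem 2.** *The conclusion of Theorem 1 holds for every ℤ-gradation of $L(a,K)$ that has at least one nonzero finite-dimensional grading subspace. In particular, every such gradation is integrable.*

In [1, 2], integrability is imposed to obtain a continuous grading operator and to ensure that $X$ is real. Theorem 2 shows that it can be dropped.

### Tools and credits

Besides calculus, Section 2 uses Schur's lemma and the following textbook fact [8, Ch. 4].

**(Out)** The group $\operatorname{Int}\mathfrak g$ of inner automorphisms is the identity component of $\operatorname{Aut}\mathfrak g$. The quotient $\operatorname{Aut}\mathfrak g/\operatorname{Int}\mathfrak g$ is trivial, $S_2$ or $S_3$, so each of its elements is conjugate to its inverse.

Several ideas below have precedents.

- The Lemma is implicit in the proof of [4, Theorem 2.9]. We prove it by the centroid argument used for equivariant map algebras in [5], applied to a single function.
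- The lifting in Step 1 and the use of (Out) in Step 4 parallel [4, Lemma 2.4 and Corollary 2.13].
- The map $F$ is a smooth analogue of the realization of a graded-simple algebra as the loop algebra of a simple quotient [6]. Geometrically, it trivializes an equivariant bundle along an orbit; compare [7, §7.3].

No result of [1]–[7] is used in the proofs.

## 2. Proof of Theorem 1

Write $L=L(a,K)$, $T=2\pi/K$ and $z(s)=e^{iKs}$. Multiplication by any smooth $T$-periodic function, such as $z$, preserves $L$.

Each evaluation $\operatorname{ev}_q\colon L\to\mathfrak g$, $\xi\mapsto\xi(q)$, is surjective. Indeed, let $\varphi$ be smooth and supported in $(q-T,q+T)$, with $\varphi(q)=1$. Then $\sum_{n\in\mathbb Z}\varphi(s-nT)\,a^nx$ lies in $L$ and takes the value $x$ at $q$.

We say that $\xi$ has a *simple zero* at $q$ if $\xi(q)=0\ne\xi'(q)$. Such elements of $L$ exist: take $(z-z(q))\eta$ with $\eta(q)\neq0$.

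**Lemma.** *Let $\rho\colon L\to\mathfrak g$ be a surjective homomorphism of complex Lie algebras, not assumed continuous. There is a unique $c\in\mathbb C$ such that $\rho(z\xi)=c\,\rho(\xi)$ for all $\xi\in L$, and $|c|=1$. For each $q$ with $z(q)=c$ there is a unique $\alpha\in\operatorname{Aut}\mathfrak g$ with $\rho=\alpha\circ\operatorname{ev}_q$.*

*Proof.* For $\xi,\eta\in L$ we have
$$
[\rho\eta,\rho(z\xi)]=\rho(z[\eta,\xi])=[\rho(z\eta),\rho\xi].
$$
If $\rho\xi=0$, this shows that $\rho(z\xi)$ is central, hence zero. So $\rho\xi\mapsto\rho(z\xi)$ is a well-defined linear map of $\mathfrak g$. By the first equality it commutes with $\operatorname{ad}\mathfrak g$, so it is a scalar $c$ by Schur's lemma.

Thus $\rho$ vanishes on $(z-c)L$. If $|c|\ne1$, this subspace is all of $L$, which is impossible. So $c=z(q)$ for some $q$. The zeros of $z-c$ are simple and form the set $q+T\mathbb Z$. Any $\xi\in\ker\operatorname{ev}_q$ vanishes on this set, so $\xi/(z-c)$ extends smoothly to an element of $L$. Hence $\rho$ vanishes on $\ker\operatorname{ev}_q$. Therefore $\rho=\alpha\circ\operatorname{ev}_q$ for a unique endomorphism $\alpha$ of the Lie algebra $\mathfrak g$. It is surjective, hence an automorphism. ∎

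Now consider any ℤ-gradation of $L$. By uniqueness of components, the maps $U_t$ are linear and satisfy
$$
U_tU_r=U_{t+r},\qquad U_0=U_{2\pi}=1,\qquad L_k=\{\xi:\ U_t\xi=e^{ikt}\xi\ \text{for all } t\}. \tag{1}
$$
They also preserve brackets. Indeed, Leibniz's rule gives $\|[\xi,\eta]\|_m\le C_m\|\xi\|_m\|\eta\|_m$. So absolutely convergent series can be multiplied and regrouped, and $[\xi,\eta]_n=\sum_{k+l=n}[\xi_k,\eta_l]$.

For a point $p\in\mathbb R$, to be chosen in Step 2, put
$$
\rho_t=\operatorname{ev}_p\circ U_t,\qquad (F\xi)(t)=\rho_t\xi=\sum_ke^{ikt}\xi_k(p).
$$
Each $\rho_t$ is a surjective homomorphism $L\to\mathfrak g$, and
$$
(FU_r\xi)(t)=(F\xi)(t+r). \tag{2}
$$
Assume now the hypotheses of Theorem 1.

### Step 1. A formula for $F$

*For every $p$ there are smooth maps $h\colon\mathbb R\to\mathbb R$ and $\alpha\colon\mathbb R\to\operatorname{Aut}\mathfrak g$, with $h(0)=p$ and $\alpha(0)=1$, such that*
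$$
(F\xi)(t)=\alpha(t)\,\xi(h(t))\qquad(\xi\in L). \tag{3}
$$

By integrability, every $F\xi$ is smooth. Let $c(t)$ be the scalar that the Lemma attaches to $\rho_t$, so that $F(z\xi)=c\cdot F\xi$. Near any given point some $F\xi$ is nonzero, so $c\colon\mathbb R\to S^1$ is smooth. Since $c(0)=z(p)$, we can write $c=z\circ h$ with $h$ smooth and $h(0)=p$. The Lemma now gives (3), with $\alpha(0)=1$.

To see that $\alpha$ is smooth near $t_0$, choose $\xi^1,\dots,\xi^d\in L$ whose values at $h(t_0)$ form a basis of $\mathfrak g$. Near $t_0$, the map $\alpha(t)$ sends the smoothly varying basis $\xi^j(h(t))$ to the smoothly varying vectors $(F\xi^j)(t)$. Hence it is smooth.

### Step 2. For a suitable $p$, the derivative $h'$ has no zeros

Suppose that $h$ is constant for every $p$. Then (3) gives $(U_t(z\xi))(p)=z(p)(U_t\xi)(p)$ for all $p$. So multiplication by $z$ commutes with every $U_t$, and by (1) it preserves every $L_k$. Some $L_k$ is nonzero and finite-dimensional, and therefore contains an eigenvector: $(z-\lambda)\xi=0$ with $\xi\ne0$. This is impossible, because the zeros of $z-\lambda$ are isolated.

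We may therefore fix $p$ and $t_0$ with $h'(t_0)\ne0$. By (3) and the chain rule,

> $F\xi$ has a simple zero at $t$ if and only if $\xi$ has a simple zero at $h(t)$ and $h'(t)\ne0$.

Thus $F(L)$ contains a function with a simple zero at $t_0$. By (2), $F(L)$ is invariant under translations, so it contains a function with a simple zero at any prescribed $t$. Hence $h'(t)\ne0$ for all $t$.

### Step 3. The image of $F$

Since $U_{2\pi}=1$, the function $c=z\circ h$ is $2\pi$-periodic. Hence
$$
h(t+2\pi)=h(t)+NT
$$
for a fixed integer $N$. As $h$ is strictly monotone, $N\ne0$. So $h$ is onto, and is a diffeomorphism of $\mathbb R$. Formula (3) therefore extends $F$ to a topological automorphism of the Lie algebra $C^\infty(\mathbb R,\mathfrak g)$, with inverse $\eta\mapsto(\alpha^{-1}\eta)\circ h^{-1}$.

Put
$$
\tau=h^{-1}(p+T),\qquad b=\alpha(\tau)\,a .
$$
The path $\alpha$ joins $1$ to $ba^{-1}$, so $ba^{-1}$ is inner. By (3), $\rho_\tau=\alpha(\tau)\circ\operatorname{ev}_{p+T}=b\rho_0$. Composing with $U_t$ gives
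$$
\rho_{t+\tau}=b\,\rho_t. \tag{4}
$$
In particular $c(t+\tau)=c(t)$. So the continuous function $h(t+\tau)-h(t)$ takes values in $T\mathbb Z$, and it equals $T$ at $t=0$. This proves the first identity below, and the second then follows from (3) and (4):
$$
h(t+\tau)=h(t)+T,\qquad \alpha(t+\tau)\,a=b\,\alpha(t). \tag{5}
$$
Now $h(N\tau)=p+NT=h(2\pi)$, so $\tau=2\pi/N$. By (4), $\rho_0=\rho_{2\pi}=b^N\rho_0$, so $b^N=1$.

For every $\xi\in C^\infty(\mathbb R,\mathfrak g)$, the identities (5) give
$$
(F\xi)(t+\tau)-b\,(F\xi)(t)=\alpha(t+\tau)\bigl(\xi(h(t)+T)-a\,\xi(h(t))\bigr).
$$
Thus $F\xi\in L(b,N)$ if and only if $\xi\in L$, and $F$ restricts to an isomorphism $L\to L(b,N)$. By (1) and (2), an element $\xi\in L$ lies in $L_k$ if and only if $(F\xi)(t)=e^{ikt}(F\xi)(0)$ for all $t$. So $F$ carries the given gradation to the standard one.

### Step 4. The sign of $N$

If $N>0$ we are done. If $N<0$, then $L(b,N)=L(b^{-1},|N|)$, with the same standard gradation. By (Out) there is $\gamma\in\operatorname{Aut}\mathfrak g$ such that $\tilde b=\gamma b^{-1}\gamma^{-1}$ is congruent to $b$, and hence to $a$, modulo $\operatorname{Int}\mathfrak g$. Then $\tilde b^{|N|}=1$, and $\xi\mapsto\gamma\circ F\xi$ is the required isomorphism onto $L(\tilde b,|N|)$. This proves Theorem 1. ∎

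## 3. Proof of Theorem 2

Finite-dimensionality was used only in Step 2, and only for one nonzero $L_k$. Integrability was used only in Step 1. So it suffices to prove Step 1 for an arbitrary ℤ-gradation.

Let $L^{\mathrm{fin}}$ be the algebraic sum of the $L_k$. It is dense in $L$. For $\xi\in L^{\mathrm{fin}}$, the function $F\xi$ is a trigonometric polynomial. For general $\xi\in L$ it is continuous, since its defining series converges uniformly. Arguing as in Step 1, we find that $c$ is continuous, and we obtain (3) with $h$ continuous, $h(0)=p$ and $\alpha(0)=1$. It remains to show that $h$ and $\alpha$ are smooth near any given $t_0$.

Let $B$ be the real part of the Killing form of $\mathfrak g$. It is nondegenerate and invariant under $\operatorname{Aut}\mathfrak g$. For $\xi,\eta\in L$, formula (3) shows that the smooth real function $f(s)=B(\xi(s),\eta(s))$ satisfies
$$
f(h(t))=B\bigl((F\xi)(t),(F\eta)(t)\bigr). \tag{6}
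$$
Put $q=h(t_0)$. We can arrange that $f'(q)\ne0$: take $\xi$ with a simple zero at $q$, and $\eta$ with $B(\xi'(q),\eta(q))\ne0$. The condition $f'(q)\neq0$ is open in $(\xi,\eta)$, so it also holds for some $\xi,\eta\in L^{\mathrm{fin}}$.

For this pair, $f\circ h$ is smooth by (6), and $f$ has a smooth local inverse at $q$. Since $h$ is continuous, $h=f^{-1}\circ(f\circ h)$ near $t_0$. So $h$ is smooth. Smoothness of $\alpha$ now follows as in Step 1, because by density we may choose $\xi^1,\dots,\xi^d$ in $L^{\mathrm{fin}}$.

Steps 2–4 apply unchanged, and the resulting isomorphism conjugates $U_t$ to translation by $t$. The translation map $(t,\eta)\mapsto\eta(\cdot+t)$ is smooth, since it is linear in $\eta$ and all its $t$-derivatives $(t,\eta)\mapsto\eta^{(n)}(\cdot+t)$ are jointly continuous. Hence the gradation is integrable. ∎

## 4. Uniqueness

The Lemma also gives the uniqueness statement made without proof at the end of [1].

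**Proposition 3.** *For $j=1,2$, let $N_j\ge1$ and $b_j^{N_j}=1$. There is an isomorphism $L(b_1,N_1)\to L(b_2,N_2)$ preserving the standard gradations if and only if $N_1=N_2$ and $b_1,b_2$ are conjugate in $\operatorname{Aut}\mathfrak g$.*

*Proof.* If $N_1=N_2$ and $b_2=\gamma b_1\gamma^{-1}$, use $\xi\mapsto\gamma\circ\xi$.

Conversely, let $G$ be such an isomorphism. It commutes with translations on homogeneous elements, and hence everywhere by continuity. By the Lemma, $\operatorname{ev}_0\circ G=\gamma\circ\operatorname{ev}_q$ for some $\gamma\in\operatorname{Aut}\mathfrak g$ and $q\in\mathbb R$. So $(G\xi)(t)=\gamma\,\xi(t+q)$, and therefore
$$
L(b_2,N_2)=L(\gamma b_1\gamma^{-1},N_1).
$$
For $N\ge1$, the space $L(b,N)$ determines $N$ as the least positive integer $m$ such that multiplication by $e^{ims}$ preserves it. It then determines $b$, because $\operatorname{ev}_0$ is surjective. ∎

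**Remark.** In [1] the case of negative orientation is handled by the reflection $s\mapsto-s$, which replaces $a$ by $a^{-1}$. For a triality automorphism of $D_4$ these two do not differ by an inner automorphism, so the conjugation in Step 4 is needed there too.

In fact the appeal to (Out) in Step 4 is inherent in the statement. Suppose $a^K=1$, and reverse the degrees in the standard gradation of $L(a,K)$. Reflection identifies the result with the standard gradation of $L(a^{-1},K)$. Theorem 1 and Proposition 3 then force $a$ and $a^{-1}$ to be conjugate modulo $\operatorname{Int}\mathfrak g$.
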